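\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Commutators under Gaussian upper bounds]{Characterization of Bounded Riesz Commutators for Neumann Laplacians and Diffusions with Gaussian Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=\nabla^*\nabla$ be a diffusion operator with Gaussian heat kernel upper bounds on a doubling space of infinite measure, such as the Neumann Laplacian of any open subset of $\mathbb R^n$ that satisfies the Nash inequality. We determine all symbols $b$ for which $[b,\nabla L^{-1/2}]$ is bounded on $L^p$, for every $p>1$ below the critical exponent of the Riesz transform. The condition is that all $1$-Lipschitz functions of $b$ lie uniformly in the Duong--Yan space $\BMO_L$. This class can lie strictly between $\BMO$ and $\BMO_L$. We assume no Poincar\'e inequality, kernel regularity or kernel lower bound. In particular, the converse in the Coifman--Rochberg--Weiss theorem holds on all complete noncompact manifolds of nonnegative Ricci curvature and all noncompact Lie groups of polynomial growth.
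\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Coifman, Rochberg and Weiss \cite{CRW} showed that the commutators of $b$ with the Riesz transforms are bounded exactly when $b\in\BMO(\mathbb R^n)$, and deduced a weak factorization of $H^1(\mathbb R^n)$. For an operator $L$ with heat kernel upper bounds, Duong and Yan \cite{DY} introduced the space $\BMO_L$, with seminorm
$$
\|b\|_{\BMO_L}=\sup_B\fint_B|b-e^{-r_B^2L}b|,
$$
where $r_B$ is the radius of the ball $B$. Li and Wick \cite{LW} extended the theorem of \cite{CRW} to the Neumann Laplacian $\Delta_N$ on the complement of a hyperplane. There the commutators characterize $\BMO_{\Delta_N}$, which is strictly larger than $\BMO$ \cite{DDSY}. Their proof rests on reflection. This leaves the general question: for which $b$ is $[b,\nabla L^{-1/2}]$ bounded, and is the answer $\BMO_L$?

On doubling manifolds with Gaussian upper bounds, Coulhon and Duong \cite{CD} proved that $\nabla L^{-1/2}$ is bounded on $L^p$ for $1<p\le2$; see \cite{CJLL} for the recent extension to all complete manifolds. Auscher and Martell \cite{AM4} showed, in the setting of \cite{CD}, that classical $\BMO$ is sufficient for the commutator. The example of \cite{LW} shows that it is not necessary. The converse results known to us depend on explicit formulas or lower bounds for the Riesz kernel \cite{DGK,DLLW}, and such bounds are left open in \cite{DLLWW} even for nilpotent groups that are not stratified. For operators with a potential or a drift, the admissible symbols are known to differ from the dual of the associated Hardy space \cite{BHS,BL}.

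We answer the question in the following setting. Let $(X,d,\mu)$ be a metric measure space with $\mu(X)=\infty$ and $0<V(x,r):=\mu(B(x,r))<\infty$. Let $\nabla$ be a closed, densely defined operator from real $L^2(X)$ to $L^2(X;\mathcal H)$, with domain $W$, where $\mathcal H$ is a separable real Hilbert space. Put
$$
L=\nabla^*\nabla,\qquad P_t=e^{-tL},\qquad R=\nabla L^{-1/2},
$$
extended linearly to complex functions. We assume:
\begin{itemize}
\item[(H1)] If $u\in W^k$, and $\Phi\in C^1(\mathbb R^k)$ has bounded gradient and $\Phi(0)=0$, then $\Phi(u)\in W$ and $\nabla\Phi(u)=\sum_i\partial_i\Phi(u)\nabla u_i$. Every Lipschitz function $\varphi$ of bounded support is in $W$, with $|\nabla\varphi|\le{\rm Lip}\,\varphi$.
\item[(H2)] For some $D\ge1$, $V(x,\lambda r)\le C\lambda^DV(x,r)$ whenever $\lambda\ge1$.
\item[(H3)] $P_t$ has a kernel with $0\le p_t(x,y)\le CV(x,\sqrt t)^{-1}e^{-cd(x,y)^2/t}$.
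\end{itemize}
These hypotheses hold on the manifolds of \cite{CD}. They also hold, with the Euclidean distance, for the Neumann Laplacian on any open $\Omega\subset\mathbb R^n$, connected or not, that satisfies the Nash inequality
$$
\|u\|_2^{2+4/n}\le C\|\nabla u\|_2^2\,\|u\|_1^{4/n},\qquad u\in W^{1,2}(\Omega)\cap L^1(\Omega);
$$
see \cite{Da,SC}. We write $q_+=\sup\{q\ge2: R\text{ is bounded on }L^q\}\in[2,\infty]$.

For a real measurable function $b$, define
$$
\|b\|_\sharp=\sup_B\fint_B\int_X|b(x)-b(y)|\,p_{r_B^2}(x,y)\,d\mu(y)\,d\mu(x),
$$
and let $\BMO_L^\sharp$ be the space on which this is finite. In contrast with the semigroup norms of \cite{JM}, we average in $x$ instead of taking a supremum. By (H2) and (H3), $\|b\|_\sharp\le C\|b\|_{\BMO}$.

If $T$ is bounded on $L^2$, then $\|[b,T]\|_{p\to p}$ denotes the best constant in
$$
|\langle Tf,bF\rangle-\langle T(bf),F\rangle|\le C\|f\|_p\|F\|_{p'},
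$$
where $f,F$ are bounded and vanish outside a bounded set on which $b$ is bounded. We treat real symbols; complex ones are handled through their real and imaginary parts.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, and let $b$ be measurable.
\begin{itemize}
\item[(i)] If $1<p<q_+$, and in particular if $1<p<2$, then $\|[b,R]\|_{p\to p}\le C\|b\|_\sharp$.
\item[(ii)] If $1<p<\infty$, then $\|b\|_\sharp\le C\|[b,R]\|_{p\to p}$.
\end{itemize}
The constants depend only on $p$ and the constants in {\rm(H2)} and {\rm(H3)}. In {\rm(i)} with $p\ge2$ they also depend on some $q\in(p,q_+)$ and on $\|R\|_{q\to q}$.
\end{theorem}

The second result identifies $\BMO^\sharp_L$ as the part of $\BMO_L$ that is stable under Lipschitz functions.

\begin{theorem}\label{char}
For $1<p<\infty$ and measurable $b$,
$$
\|b\|_\sharp\approx\sup_\Phi\|\Phi(b)\|_{\BMO_L}\approx\sup_{t>0}\|[b,P_t]\|_{p\to p},
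$$
where $\Phi$ ranges over the bounded $1$-Lipschitz functions on $\mathbb R$.
\end{theorem}

For $\Delta_N$ one has $\BMO_L^\sharp=\BMO_L$ and $q_+=\infty$. So Theorem \ref{main} contains the commutator theorem of \cite{LW} for the vector $R$; that paper also treats each component separately. The next corollary is immediate from Theorem \ref{main}, since its hypothesis gives $\|b\|_{\BMO}\le C\|b\|_\sharp$.

\begin{cor}\label{classical}
If also $p_t(x,y)\ge c/V(x,\sqrt t)$ for $d(x,y)\le2\sqrt t$, then $\|[b,R]\|_{p\to p}\approx\|b\|_{\BMO}$ for $1<p<q_+$.
\end{cor}

This applies, with $q_+=\infty$, to complete noncompact manifolds of nonnegative Ricci curvature and to sub-Laplacians on noncompact connected Lie groups of polynomial growth \cite{Al,Ba,SC}.

For the dual statement we use real functions. Let $H^1_\sharp$ consist of the $h\in L^1$ for which $\|h\|_{H^1_\sharp}=\sup\{|\int bh|:b\in L^\infty,\ \|b\|_\sharp\le1\}$ is finite. An \emph{atom} is a function
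$$
a(x)=\frac1{\mu(B)}\int\big(\theta(x,y)-\theta(y,x)\big)p_{r_B^2}(x,y)\,d\mu(y),\qquad|\theta|\le\one_{B\times X}.
$$

\begin{cor}\label{fact}
Let $1<p<q_+$ and $\Pi(f,F)=F\cdot Rf-fR^*F$. The unit ball of $H^1_\sharp$ is the $L^1$-closed convex hull of the atoms, and $\|\Pi(f,F)\|_{H^1_\sharp}\le C\|f\|_p\|F\|_{p'}$. Conversely, every $h\in H^1_\sharp$ is an $L^1$ limit of finite sums $\sum_j\Pi(f_j,F_j)$ with $\sum_j\|f_j\|_p\|F_j\|_{p'}\le C\|h\|_{H^1_\sharp}$.
\end{cor}

Opening one window in the wall of \cite{LW} already separates the three BMO spaces. It also shows that the range in Theorem \ref{main}(i) cannot be enlarged.

\begin{theorem}\label{example}
The Neumann Laplacian on $\Omega=\mathbb C\setminus\{x\in\mathbb R:|x|\ge1\}$ satisfies {\rm(H1)--(H3)}, and $\BMO\subsetneq\BMO_L^\sharp\subsetneq\BMO_L$. Moreover $q_+=2$, and the inequality in Theorem \ref{main}{\rm(i)} fails for $p=2$.
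\end{theorem}

Three ideas drive the proofs. First, on each ball a function in $\BMO^\sharp_L$ stays close to a bounded number of constants, which generalizes the two half-spaces of \cite{LW}. Second, this fact and a logarithmic gradient estimate dominate the commutator at each scale by a positive operator. Third, for the converse we use the positivity of the jump kernel of $\sqrt L=R^*\nabla$ in place of a lower bound for the kernel of $R$.

Section \ref{s2} contains background, and Section \ref{s3} develops the structure of $\BMO_L^\sharp$ and proves Theorem \ref{char}. Sections \ref{s4} and \ref{s5} prove the two halves of Theorem \ref{main}, and Section \ref{s6} treats the example. The constants $C,c>0$ may change from line to line and may depend on the exponents in use.

\section{The Heat Semigroup and the Associated Riesz Transform}\label{s2}

Let $M$ be the uncentered maximal operator and $M_rf=(M|f|^r)^{1/r}$. We often cover a ball by smaller balls of equal radius with bounded overlap. Together with (H3), this gives two standard facts. If $r_B\le\sqrt t$, then $|P_tf|\le C\inf_BMf$ on $B$. If $g\ge0$ has average at most $1$ on all balls of radius $\sqrt s$, then its average on any larger ball is at most $C$, and $P_tg\le C$ for $t\ge s$. We also use the standard consequence of (H1) that $\nabla u=0$ a.e.\ on each level set of $u\in W$.

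\subsection{The semigroup}

We begin with Moser's logarithmic estimate.

\begin{lemma}\label{log}
Let $v=(I+sL)^{-1}g$ with $0\le g\in L^2$. Then $\sqrt s\,|\nabla v|\le Hv$, where $\fint_BH^2\le C$ whenever $r_B\ge\sqrt s$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a Lipschitz cutoff with $\one_B\le\varphi\le\one_{2B}$. Testing $v+sLv\ge0$ against $\varphi^2/(v+\varepsilon)$ and using Cauchy--Schwarz gives
$$
s\int\frac{\varphi^2|\nabla v|^2}{(v+\varepsilon)^2}\le2\int\varphi^2+4s\int|\nabla\varphi|^2\le C\mu(B).
$$
Let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{basic}
We have $P_t1=1$, the operator $L$ is injective, and there is $\nu>0$ with $V(x,\lambda r)\ge c\lambda^\nu V(x,r)$ for $\lambda\ge1$.
\end{lemma}

\begin{proof}
In Lemma \ref{log} take $g$ bounded with bounded support, so that $v$ decays exponentially. For cutoffs $\varphi$ of expanding balls, that lemma gives $\int(g-v)\varphi=s\int\nabla v\cdot\nabla\varphi\to0$. Hence $\int v=\int g$ for all $s$, and $P_t1=1$.

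For such $g$, (H3) and $\mu(X)=\infty$ give $\|P_tg\|_2\to0$ as $t\to\infty$, so $L$ is injective. If some annulus $2B\setminus B$ were empty, $\one_B$ would be Lipschitz with zero gradient, contradicting injectivity. Nonempty annuli and (H2) give the last assertion in the usual way.
\end{proof}

Consequently $R$ is an isometry on $L^2$, $R^*\nabla u=\sqrt Lu$ for $u\in W$, and $RR^*$ is the orthogonal projection onto the closure of $\nabla W$.

\subsection{A good-$\lambda$ lemma}

The following is a simple case of the inequalities in \cite{Ma,ACDH,AM1}.

\begin{lemma}\label{gl}
Let $1\le q_0<q<\infty$, $0\le h\in L^{q_0}$, $\varphi\ge0$ and $C_0\ge1$. Suppose that for every ball $B$ there is $h_B\ge0$ with
$$
h\le C_0\inf_BMh+h_B\ \text{ a.e.\ on }B,\qquad\fint_Bh_B\le\inf_B\varphi.
$$
Then $\|h\|_q\le C\|\varphi\|_q$.
\end{lemma}

\begin{proof}
Put $\Sigma(\lambda)=\int_{\{h>\lambda\}}h$ and let $\varepsilon>0$. Cover $\{Mh>\lambda\}$ by Whitney balls $B_i$, whose fixed dilates $B_i^*$ meet the complement.

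If $\inf_{B_i^*}\varphi\le\varepsilon\lambda$, the hypothesis on $B_i^*$ gives $\int_{B_i\cap\{h>2C_0\lambda\}}h\le2\varepsilon\lambda\mu(B_i^*)$. Otherwise $B_i\subset\{\varphi>\varepsilon\lambda\}$, and we use $\int_{B_i}h\le\lambda\mu(B_i^*)$. Since $\lambda\mu\{Mh>\lambda\}\le C\Sigma(\lambda/2)$, we get
$$
\Sigma(2C_0\lambda)\le C\varepsilon\Sigma(\lambda/2)+C\lambda\mu\{\varphi>\varepsilon\lambda\}.
$$
Integrate against $\lambda^{q-2}d\lambda$ over $(0,\Lambda)$. The integrals of $\Sigma$ are finite because $h\in L^{q_0}$. For small $\varepsilon$ the first term on the right is absorbed. Now let $\Lambda\to\infty$.
\end{proof}

\subsection{Reduction to bounded symbols}

On our test functions we have $[e^{isb},T]=i\int_0^se^{i\sigma b}[b,T]e^{i(s-\sigma)b}\,d\sigma$. Hence
\begin{equation}\label{exp}
\|[e^{isb},T]\|_{p\to p}\le|s|\,\|[b,T]\|_{p\to p}.
\end{equation}
So replacing $b$ by $\sin(sb)/s$ increases none of the quantities in Theorems \ref{main} and \ref{char}. All of them are lower semicontinuous as $s\to0$. It therefore suffices to prove both theorems for bounded $b$.

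\emph{In Sections \ref{s3}--\ref{s5}, $b$ is real and bounded, with $\|b\|_\sharp\le1$.} No constant depends on $\|b\|_\infty$.

\section{Characterization and Properties of $\BMO^\sharp_L$}\label{s3}

Let $\cK_t$ be the operator with kernel $k_t(x,y)=|b(x)-b(y)|p_t(x,y)$, and let $\delta_t=\cK_t1$. For another symbol $\beta$ we write $\cK_t^\beta$ and $\delta_t^\beta$. The triangle inequality, the semigroup law and $\|b\|_\sharp\le1$ give
\begin{equation}\label{tri}
\delta_{t+s}\le\delta_s+P_s\delta_t,\qquad\delta_t\le\delta_{t+s}+P_t\delta_s,\qquad P_t\delta_s\le C\ \ (s\le t).
\end{equation}

\subsection{Self-improvement}

\begin{lemma}\label{JN}
If $q<\infty$ and $r_B\ge\sqrt t$, then $\fint_B\delta_t^q\le C$.
\end{lemma}

\begin{proof}
Fix $x_0$, and put $\omega=(1+d(\cdot,x_0)/\sqrt t)^{-D-1}$ and $h=\omega\delta_t\in L^1$. On a ball $B$ of radius $\sqrt s\le\sqrt t$, \eqref{tri} and (H3) give
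$$
h\le\omega P_s\delta_t+\omega(\delta_s+C)\le C\inf_BMh+\omega(\delta_s+C).
$$
The last term has average at most $C\inf_BM\omega$. On a larger ball, covering gives $\fint_Bh\le C\inf_BM\omega$. For $q>1$, Lemma \ref{gl} now yields $\|h\|_q\le C\|M\omega\|_q\le CV(x_0,\sqrt t)^{1/q}$.
\end{proof}

Let $\cK_{t,\rho}$ be the operator with kernel $k_t\one_{\{d(x,y)\ge\rho\sqrt t\}}$.

\begin{lemma}\label{ker}
Let $1\le q<\infty$, $r>1$, $\rho\ge0$ and $r_B=\sqrt t$. Then
\begin{gather}
\int_B\int_{d(x,y)\ge\rho\sqrt t}k_t(x,y)^q\,d\mu(y)\,d\mu(x)\le Ce^{-c\rho^2}\mu(B)^{2-q},\label{ker1}\\
\Big(\fint_B(\cK_{t,\rho}|f|)^q\Big)^{1/q}\le Ce^{-c\rho^2}\sup_{\lambda\ge1}\Big(\fint_{\lambda B}|f|^r\Big)^{1/r}.\label{ker2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Theta(\rho)=\sup_B\fint_B\cK_{r_B^2,\rho}1\le1$. As kernels,
\begin{equation}\label{split}
\cK_{2t}\le\cK_tP_t+P_t\cK_t.
\end{equation}
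If $d(x,y)\ge\rho\sqrt{2t}$, then in each product either the $\cK_t$ step has length at least $\frac65\rho\sqrt t$, or the $P_t$ step has length at least $\frac15\rho\sqrt t$. Thus
$$
\Theta(\rho)\le C\,\Theta(6\rho/5)+Ce^{-c\rho^2}.
$$
Iterate this for $\rho\ge1$. The remainder tends to zero, because $\Theta(\rho)\le C\|b\|_\infty e^{-c\rho^2}$. Hence $\Theta(\rho)\le\sum_{j\ge0}C^{j+1}e^{-c(6/5)^{2j}\rho^2}\le Ce^{-c\rho^2}$, which is \eqref{ker1} for $q=1$.

From \eqref{split} we also get $k_{2t}(x,y)\le C\delta_t(x)/V(y,\sqrt t)+C\delta_t(y)/V(x,\sqrt t)$. By Lemma \ref{JN}, the integral of $k_t^{2q-1}$ over the shell $\{x\in B,\ j\le d(x,y)/\sqrt t<j+1\}$ is therefore at most $C(1+j)^C\mu(B)^{3-2q}$. Cauchy--Schwarz on each shell gives \eqref{ker1}. H\"older's inequality on each shell, with \eqref{ker1} for the exponent $\max(q,r')$, gives \eqref{ker2}.
\end{proof}

\subsection{A bounded number of values on each ball}

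\begin{lemma}\label{values}
For every bounded real $\beta$ and every ball $B$ of radius $\sqrt t$, there is a set $\mathcal C\subset\mathbb R$ with at most $C$ elements such that ${\rm dist}(\beta,\mathcal C)\le4\delta_t^\beta$ a.e.\ on $B$.
\end{lemma}

\begin{proof}
Choose a constant $A$ with $P_t\one_{AB}\ge3/4$ on $B$. For $x\in B$, let $I_x$ be the closed interval with center $\beta(x)$ and radius $4\delta_t^\beta(x)$. By Chebyshev's inequality, $AB\cap\beta^{-1}(I_x)$ has mass at least $1/2$ for $p_t(x,\cdot)\,d\mu$. By (H3), its $\mu$-measure is at least $\varepsilon\mu(AB)$ for a fixed $\varepsilon>0$. Hence $I_x$ contains one of the quantiles
$$
\min\{a:\mu(AB\cap\{\beta\le a\})\ge j\varepsilon\mu(AB)\},\qquad1\le j\le1/\varepsilon.
$$
Let $\mathcal C$ be the set of these quantiles.
\end{proof}

After smoothing at scale $\sqrt t$, the symbol oscillates little at smaller scales.

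\begin{lemma}\label{flux}
Let $r_B=\sqrt t$ and $\beta=\frac1t\int_t^{2t}P_\tau b\,d\tau$. Then $|b-\beta|\le\delta_t+C$. For $s\le t$ and $\Lambda\ge1$,
\begin{equation}\label{flux1}
\int_{B\cap\{\delta_t\le\Lambda\}}\int_X m_\Lambda\big(\beta(x)-\beta(y)\big)\,p_s(x,y)\,d\mu(y)\,d\mu(x)\le C\,\frac st\,\mu(B),
\end{equation}
where $m_\Lambda(z)=\min(|z|,z^2/\Lambda)$. For all $s>0$ and $1\le q<\infty$,
\begin{equation}\label{flux2}
\Big(\fint_B(\delta_s^\beta)^q\Big)^{1/q}\le C\max\big\{(s/t)^{1/(6q)},(s/t)^D\big\}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $|b-P_\tau b|\le\delta_\tau$ and \eqref{tri}. It implies
\begin{equation}\label{db}
\delta_s^\beta\le\delta_t+\delta_s+P_s\delta_t+C.
\end{equation}
We will use the identity $\int_0^tP_\tau(P_s-I)\,d\tau=\int_0^sP_\tau(P_t-I)\,d\tau$. Applied to $P_tb$, it gives $|P_s\beta-\beta|\le Cs/t$.

Take $\mathcal C$ from Lemma \ref{values} for $b$ and $B$. For $a\in\mathcal C$, put $\Phi(z)=(\Lambda^2+(z-a)^2)^{1/2}$ and $h=\Phi(\beta)$. By convexity,
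$$
0\le e_a(x):=\int\big[h(y)-h(x)-\Phi'(\beta(x))(\beta(y)-\beta(x))\big]p_s(x,y)\,d\mu(y),
$$
and $e_a\le P_sh-h+Cs/t$. For a suitable constant $A$, the function $\omega=\frac1t\int_0^tP_\tau\one_{AB}\,d\tau$ is at least $1/2$ on $B$, and $\int\omega=\mu(AB)$. By \eqref{db}, $|P_th-h|\le2\delta_t+C$. The identity above and (H3) then give
$$
\int\omega\,(P_sh-h)=\frac1t\int_0^s\!\!\int(P_\tau\one_{AB})(P_th-h)\,d\mu\,d\tau\le C\frac st\mu(B).
$$
So $\int_Be_a\le C\frac st\mu(B)$. If $x\in B$ and $\delta_t(x)\le\Lambda$, then $|\beta(x)-a|\le C\Lambda$ for some $a\in\mathcal C$. For this $a$ we have $\Phi''\ge c/\Lambda$ within distance $\Lambda$ of $\beta(x)$. The bracket in $e_a(x)$ is then at least $c\,m_\Lambda(\beta(x)-\beta(y))$. Summing over $a$ proves \eqref{flux1}.

For $s\ge t$, \eqref{flux2} follows from \eqref{db}, Lemma \ref{JN} and (H2). For $\sigma=s/t\le1$, the same facts and $(P_s\delta_t)^q\le P_s(\delta_t^q)$ show that all moments of $\delta^\beta_s$ on $B$ are bounded. Since $|z|\le m_\Lambda(z)+(\Lambda m_\Lambda(z))^{1/2}$, \eqref{flux1} with $\Lambda=\sigma^{-1/3}$ gives
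$$
\fint_B\delta_s^\beta\le C\sigma+C\sqrt{\Lambda\sigma}+\frac1\Lambda\fint_B\delta_s^\beta\,\delta_t\le C\sigma^{1/3}.
$$
Cauchy--Schwarz with the moment of order $2q-1$ finishes the proof.
\end{proof}

\subsection{One jump size detects the norm}

We may multiply $\mu$ by a constant, and replace $(d,\nabla)$ by $(d/r,r\nabla)$. These rescalings preserve the hypotheses, the operator $R$ and all our seminorms. Put $\bar p=\int_{1/4}^{3/4}p_\tau\,d\tau$.

\begin{lemma}\label{witness}
There are constants $\varepsilon\in(0,1)$ and $A\ge2$ with the following property. If $\|b\|_\sharp=1$, then after rescaling there are a ball $B$ with $r_B=\mu(B)=1$ and a number $K\ge\varepsilon$ such that
\begin{equation}\label{wit}
\iint_\Gamma\bar p\ge\frac\varepsilon K,
\end{equation}
where $\Gamma=\{(x,y)\in B\times AB:\ d(x,y)\ge\varepsilon,\ |b(x)-b(y)|\ge K\}$.
\end{lemma}

\begin{proof}
Average $\delta_t\le\delta_\tau+P_\tau\delta_{t-\tau}$ over $\tau\in[t/4,3t/4]$. In this range the kernels $p_\tau$ have a common Gaussian majorant. Hence, for some $t$, the function $\frac1t\int_{t/4}^{3t/4}\delta_\tau\,d\tau$ has average at least a constant $c_0>0$ on some ball $B$ of radius $\sqrt t$. Rescale so that $t=\mu(B)=1$. Then $\bar k=|b(x)-b(y)|\bar p$ has integral at least $c_0$ over $B\times X$.

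We discard four sets of pairs, each carrying at most $c_0/8$ of this integral.
\begin{itemize}
\item The pairs with $|b(x)-b(y)|\le c_0/8$.
\item The pairs with $y\notin AB$, for $A$ large. Here we use \eqref{ker1}.
\item The pairs with $d(x,y)<\varepsilon$, for $\varepsilon$ small. They have measure at most $C\varepsilon^\nu$, and $\|\bar k\|_{L^2(B\times X)}\le C$ by \eqref{ker1}.
\item The pairs in $B\times AB$ for which $b(x)$ or $b(y)$ is at distance more than $\Lambda$ from $\mathcal C$. Here $\mathcal C$ comes from Lemma \ref{values} for $AB$, and $\Lambda$ is a large constant. These pairs have measure at most $C/\Lambda$, and we use the same $L^2$ bound.
\end{itemize}
For the remaining pairs, $|b(x)-b(y)|$ exceeds $c_0/8$ and is within $2\Lambda$ of a number $|a-a'|$ with $a,a'\in\mathcal C$. So it lies in one of a bounded number of dyadic intervals $[K,2K)$, with $K\ge c_0/16$. One of these intervals carries a fixed part of the integral. Decrease $\varepsilon$ if necessary.
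\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
We have $|\Phi(b)-P_t\Phi(b)|\le\delta_t$. Also, \eqref{ker2} with $r<p$ gives $\|[b,P_t]f\|_p\le C\|M_rf\|_p\le C\|f\|_p$.

Conversely, let $\|b\|_\sharp=1$ and apply Lemma \ref{witness}. If $|z|\ge K$, the mean of $1-\cos sz$ over $0<s<2/K$ is at least $1/2$. So for some such $s$ and some $\tau\in[1/4,3/4]$,
$$
cs\le\iint_{B\times AB}\big(1-\cos s(b(x)-b(y))\big)p_\tau={\rm Re}\int_Be^{-isb}[e^{isb},P_\tau]\one_{AB}.
$$
By \eqref{exp}, this is at most $Cs\|[b,P_\tau]\|_{p\to p}$. Enlarging $AB$ to $X$ shows that it is also at most $\int_B|e^{isb}-P_\tau e^{isb}|\le Cs\sup_\Phi\|\Phi(b)\|_{\BMO_L}$.
\end{proof}

\section{The Upper Bound in Theorem \ref{main}}\label{s4}

Fix an integer $m\ge D+2$, and let $\gamma(\tau)=\tau^{m-1}e^{-\tau}/(m-1)!$. Put
$$
G_s=(I+sL)^{-m}=\int_0^\infty P_{s\tau}\gamma(\tau)\,d\tau,\qquad\psi(\lambda)=c_m\int_\lambda^\infty\frac{du}{(1+u)^m\sqrt u},
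$$
with $c_m$ chosen so that $\psi(0)=1$. With $A_t=\psi(tL)$, the spectral theorem gives
$$
R_t:=R(I-A_t)=c_m\int_0^t\sqrt s\,\nabla G_s\,\frac{ds}s.
$$
The integral converges strongly, and $\|R_t\|_{2\to2}\le1$.

Since $-\psi'$ is a multiple of the Laplace transform of $\gamma*\tau^{-1/2}$, we have $A_t=\int_0^\infty P_{t\tau}\alpha(\tau)\,d\tau$ with $0\le\alpha(\tau)\le C\min(\tau^{m-3/2},\tau^{-3/2})$. Let $r_B=\sqrt t$ and $r>1$. We claim that
\begin{equation}\label{At}
\sup_B|A_th|\le C\inf_BMh,\qquad\fint_B\int_0^\infty\cK_{t\tau}|h|\,\alpha(\tau)\,d\tau\le C\inf_BM_rh.
\end{equation}
Indeed, $P_{t\tau}|h|\le C\max(1,\tau^{-D})\inf_BMh$ on $B$. Moreover,
$$
\fint_B\cK_{t\tau}|h|\le C\max(\tau^{1/4},\tau^{-D})\inf_BM_rh.
$$
For $\tau\ge1$ this follows from \eqref{ker2} on $\sqrt\tau B$ with $q=2D$. For $\tau<1$ it follows by covering $B$. Both bounds are integrable against $\alpha$.

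\subsection{The range $1<p<2$}

\begin{lemma}\label{point}
Let $\beta$ be bounded and real, $f\in L^2$ and $s>0$. There is a function $H$, with $\fint_BH^2\le C$ whenever $r_B\ge\sqrt s$, such that $\sqrt s\,|\nabla G_sf|\le HG_s|f|$ and
$$
\sqrt s\,\big|[\beta,\nabla G_s]f\big|\le H\Big(\delta_s^\beta\,G_s|f|+\int_0^\infty\cK^\beta_{s\tau}|f|\,\gamma(\tau)\,d\tau\Big).
$$
\end{lemma}

\begin{proof}
We may assume $f\ge0$. It suffices to construct $H$ on each ball of a boundedly overlapping cover of radius $\sqrt s$. Take $\mathcal C$ from Lemma \ref{values} for such a ball. For every $a\in\mathcal C$,
$$
[\beta,\nabla G_s]f=(\beta-a)\nabla G_sf-\nabla G_s\big((\beta-a)_+f\big)+\nabla G_s\big((\beta-a)_-f\big).
$$
Apply Lemma \ref{log} to the boundedly many nonnegative functions $G_sf$ and $G_s((\beta-a)_\pm f)$. Let $H_0$ be the sum of the resulting functions. For every $a\in\mathcal C$,
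$$
\sqrt s\,|[\beta,\nabla G_s]f|\le H_0\Big(2|\beta-a|\,G_sf+\int_0^\infty\cK_{s\tau}^\beta f\,\gamma(\tau)\,d\tau\Big).
$$
At each point $x$, choose the $a$ closest to $\beta(x)$.
\end{proof}

Write $S_0=4B$ and $S_j=2^{j+2}B\setminus2^{j+1}B$ for $j\ge1$.

\begin{prop}\label{local}
Let $1<r<2$, $r_B=\sqrt t$ and $|f|\le\one_B$. For $j\ge0$,
$$
\|R_tf\|_{L^r(S_j)}+\|[b,R_t]f\|_{L^r(S_j)}\le Ce^{-c2^j}\mu(B)^{1/r}.
$$
\end{prop}

\begin{proof}
Let $1/r=1/2+1/q$. Suppose first that $j\ge1$, and for $s\le t$ put $\rho=2^j\sqrt{t/s}$. On $S_j$ we have $G_s\one_B\le Ce^{-c\rho}$ and $\cK_{s\tau}\one_B\le\cK_{s\tau,\rho/\sqrt\tau}1$. By \eqref{ker2},
$$
\|\cK_{s\tau}\one_B\|_{L^q(S_j)}\le C(1+\tau)^De^{-c\rho^2/\tau}\mu(2^jB)^{1/q}.
$$
Its integral against $\gamma$ is at most $Ce^{-c\rho}\mu(2^jB)^{1/q}$. By Lemmas \ref{JN} and \ref{point} and H\"older's inequality, the $L^r(S_j)$ norms of $\sqrt s\,\nabla G_sf$ and $\sqrt s\,[b,\nabla G_s]f$ are at most $Ce^{-c\rho}\mu(2^jB)^{1/r}$. Integrate against $ds/s$ over $(0,t)$.

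For $j=0$, the bound on $R_tf$ follows from $L^2$ boundedness. Take $\beta$ from Lemma \ref{flux}. By Lemma \ref{JN},
\begin{align*}
\|[b-\beta,R_t]f\|_{L^r(4B)}&\le\|b-\beta\|_{L^q(4B)}\|f\|_2+\mu(4B)^{1/q}\|(b-\beta)f\|_2\\
&\le C\mu(B)^{1/r}.
\end{align*}
Lemma \ref{point} and \eqref{flux2} give
$$
\|[\beta,R_t]f\|_{L^r(4B)}\le C\mu(B)^{1/r}\int_0^t(s/t)^{1/(6q)}\,\frac{ds}s\le C\mu(B)^{1/r}.
$$
Adding the two estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)} for $p<2$]
We adapt Str\"omberg's sharp function argument (see \cite{J}) to the adjoint. Fix $r\in(p,2)$ and a bounded field $F$ of bounded support. By duality, Proposition \ref{local} gives, for $r_B=\sqrt t$,
\begin{equation}\label{dual}
\fint_B|R_t^*F|+\fint_B|[b,R_t^*]F|\le C\inf_BM_{r'}F.
\end{equation}
We have $R^*F=A_tR^*F+R_t^*F$ and $p'>r'$. So \eqref{At} and Lemma \ref{gl} recover the bound of \cite{CD},
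\begin{equation}\label{CD}
\|R^*F\|_{p'}\le C\|F\|_{p'}.
\end{equation}
The function $h=[b,R^*]F\in L^2$ satisfies
$$
h=A_th+[b,R_t^*]F+[b,A_t]R^*F.
$$
By \eqref{At} and \eqref{dual}, Lemma \ref{gl} applies to $|h|$ with $\varphi=C(M_{r'}F+M_{r'}R^*F)$. Thus $\|h\|_{p'}\le C\|F\|_{p'}$.
\end{proof}

\subsection{The range $2\le p<q_+$}

Assume that $R$ is bounded on $L^{q_1}$ for some $q_1>p\ge2$. For $a\in\mathbb R$ and $K\ge1$, put $E_-=\{b\le a\}$ and $E_+=\{b\ge a+K\}$. We write $O(K^{-\infty})$ for a quantity bounded by $C_nK^{-n}$ for every $n$, uniformly in $a$, $b$ and the ball. Only large $K$ needs attention.

\begin{lemma}\label{rapid}
If $r_B=\sqrt t$, then $\int_{B\cap E_-}P_t\one_{E_+}=O(K^{-\infty})\mu(B)$.
\end{lemma}

\begin{proof}
Rescale so that $t=\mu(B)=1$. Take $\mathcal C$ from Lemma \ref{values} for $b$ and the ball $KB$. There is an interval $I\subset(a,a+K)$ whose length and distance from $\mathcal C$ are both at least $cK$. Let $g$ be the continuous function of $b$ that equals $0$ to the left of $I$, equals $1$ to the right of $I$, and is affine on $I$.

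Put $w=P_1(g\one_{2KB})$. Then $\|\nabla w\|_2\le CK^{D/2}$, and $|w-g|\le C\delta_1/K+Ce^{-cK^2}$ on $KB$. By Lemma \ref{JN}, the set
$$
N=KB\cap\big(\{b\in I\}\cup\{|w-g|\ge1/4\}\big)
$$
has measure $O(K^{-\infty})$. Let $\chi=\theta(w)$, where $\theta$ is smooth and nondecreasing, with $\theta=0$ below $1/3$ and $\theta=1$ above $2/3$. On $KB\setminus N$ we have $\chi=g$ and $\nabla\chi=0$.

Let $f=\one_{B\cap E_-}$ and $v=\int_0^1P_\tau f\,d\tau$, so that $Lv=f-P_1f$. Then
$$
\int_{E_+}P_1f\le\int\chi P_1f+O(K^{-\infty})=-\langle\nabla\chi,\nabla v\rangle+O(K^{-\infty}).
$$
We have $\|\nabla v\|_{q_1}\le C\|\sqrt Lv\|_{q_1}\le C(\|v\|_{q_1}+\|Lv\|_{q_1})\le C$. So $N$ contributes at most $CK^{D/2}\mu(N)^{1/2-1/q_1}$ to the inner product.

Finally, let $\zeta$ be a Lipschitz cutoff equal to $0$ on $\frac K2B$ and to $1$ off $KB$. Since $Lv\le0$ off $B$, testing against $\zeta^2v$ gives $\|\zeta\nabla v\|_2\le2\|v\nabla\zeta\|_2\le Ce^{-cK^2}$. This controls the contribution of $X\setminus KB$.
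\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)} for $p\ge2$]
Fix $1<p_0<r<2$. By Lemma \ref{rapid} and (H3), the kernel $\one_{E_-}(x)p_t(x,y)\one_{E_+}(y)$ satisfies \eqref{ker1} with an additional factor $O(K^{-\infty})$. As in \eqref{At}, it follows that for $r_B=\sqrt t$,
\begin{equation}\label{r1}
\fint_B\one_{E_-}A_t(\one_{E_+}|h|)\le O(K^{-\infty})\inf_BM_{r'}h.
\end{equation}
We next show that
\begin{equation}\label{r2}
\fint_B\one_{E_-}|R_t^*(\one_{E_+}F)|\le O(K^{-\infty})\inf_BM_{r'}F.
\end{equation}
Let $|f|\le\one_{B\cap E_-}$. It suffices to prove $\|\one_{E_+}R_tf\|_{L^r(S_j)}\le O(K^{-\infty})\mu(2^jB)^{1/r}$. Indeed, one then takes the geometric mean with Proposition \ref{local} and dualizes.

Put $N=\{\delta_t>K/8\}$. By Lemma \ref{JN}, H\"older's inequality and $\|R_t\|_{2\to2}\le1$, we may remove $N$ from both $E_-$ and $E_+$. On the remaining pairs, the function $\beta$ of Lemma \ref{flux} satisfies $|\beta(x)-\beta(y)|\ge K/2$. By \eqref{flux1} and Lemma \ref{rapid}, for all $u>0$,
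$$
\int_{E_+\setminus N}P_u\one_{(B\cap E_-)\setminus N}\le\min\big\{Cu/t,\ O(K^{-\infty})(1+u/t)^D\big\}\,\mu(B).
$$
So for $s\le t$, the function $\one_{E_+\setminus N}G_s\one_{(B\cap E_-)\setminus N}$ has integral $O(K^{-\infty})(s/t)^{1/2}\mu(B)$. It is also bounded by $1$. The first estimate in Lemma \ref{point}, H\"older's inequality and integration in $s$ now prove \eqref{r2}.

Let $\sigma(K)=\sup_a\|\one_{E_-}R^*\one_{E_+}\|_{p_0'\to p_0'}$, which is bounded by \eqref{CD}. Let $\chi$ be a $(3/K)$-Lipschitz function of $b$ with $\one_{E_-}\le\chi\le\one_{\{b\le a+K/3\}}$. Put $h=R^*(\one_{E_+}F)$ and $h_1=h\one_{\{b\le a+2K/3\}}$. Then
$$
\chi h=A_t(\chi h)+[\chi,A_t]h_1+\chi A_t(h-h_1)+\chi R_t^*(\one_{E_+}F).
$$
Lemma \ref{gl}, with \eqref{At}, \eqref{r1} and \eqref{r2}, gives
$$
\sigma(K)\le CK^{-1}\sigma(K/3)+O(K^{-\infty}).
$$
Iterating, $\sigma(K)=O(K^{-\infty})$. The same holds for $-b$.

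Let $X_k=\{k\le b<k+1\}$ for $k\in\mathbb Z$. Interpolation between $L^{p_0}$ and $L^{q_1}$ gives $\|\one_{X_k}R\one_{X_l}\|_{p\to p}\le C(1+|k-l|)^{-3}$. Replacing $b$ by $b-l$, we deduce $\|\one_{X_k}[b,R]\one_{X_l}\|_{p\to p}\le C(1+|k-l|)^{-2}$. Summing over the diagonals $k-l=\text{const}$ completes the proof.
\end{proof}

\section{The Lower Bound in Theorem \ref{main} and Weak Factorization}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Suppose $\|b\|_\sharp=1$ and $\|[b,R]\|_{p\to p}\le\eta$, where $0<\eta\le1$. We must show $\eta\ge c$. Take $B$, $K$ and $\Gamma$ from Lemma \ref{witness}, and put $T=(1+K)^{2/\nu}$.

\smallskip\noindent\emph{Step 1: volume growth around $B$.} We claim that
\begin{equation}\label{growth}
\mu(\sqrt t\,B)\ge ct\qquad(1\le t\le T).
\end{equation}
This is trivial if $K$ is bounded by a constant, so let $K$ be large. By Lemma \ref{JN} with $q$ large, the set $AB\cap\{\delta_t>K/8\}$ has measure at most $CT^{D/2}K^{-q}\le CK^{-2}$. The pairs in $\Gamma$ with a point in this set contribute at most $CK^{-2}$ to \eqref{wit}.

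On the other pairs, the function $\beta$ of Lemma \ref{flux} satisfies $|\beta(x)-\beta(y)|\ge K/2$. Apply \eqref{flux1} to $\sqrt t\,B$, with $\Lambda=K/8$ and $s\in[1/4,3/4]$. This gives $\varepsilon\le C/K+C\mu(\sqrt t\,B)/t$, which proves \eqref{growth}.

\smallskip\noindent\emph{Step 2: cutoffs.} Cover $B$ by boundedly many balls of radius $\varepsilon/4$. For one of them, say $B'$, the pairs with $x\in B'$ carry a fixed fraction of \eqref{wit}. Take a cutoff $\one_{B'}\le\phi\le\one_{2B'}$ with ${\rm Lip}\,\phi\le C$. Then $\phi(x)-\phi(y)=1$ on these pairs.

Fix a smooth $2\pi$-periodic $\theta$ with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ on $[\pi-1,\pi+1]$. Let $\chi=\theta(sb+\omega)$, with $(s,\omega)$ uniformly distributed in $(0,2\pi/K)\times(0,2\pi)$. Each pair in $\Gamma$ has $\chi(x)=0$ and $\chi(y)=1$ with probability at least $c$. So we can fix $(s,\omega)$ such that the sets $E_i=AB\cap\{\chi=i\}$, $i=0,1$, satisfy
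\begin{equation}\label{low}
\iint_{E_0\times E_1}|e^{i\phi(x)}-e^{i\phi(y)}|^2\,\bar p\ge\frac cK.
\end{equation}
Expanding $\theta$ in a Fourier series and using \eqref{exp}, we also have
\begin{equation}\label{chi}
\|[\chi,R]\|_{p\to p}\le\frac{C\eta}K,\qquad|\chi(x)-\chi(y)|\le\frac CK|b(x)-b(y)|.
\end{equation}

\smallskip\noindent\emph{Step 3: $\chi\nabla\phi$ is nearly a gradient.} The function $f_0=\sqrt L\phi=R^*\nabla\phi$ satisfies $\|f_0\|_p\le C$. For $p\ge2$ this follows from \eqref{CD}. For $p<2$, use
\begin{equation}\label{sub}
\sqrt L=\frac1{2\sqrt\pi}\int_0^\infty(I-P_t)\,\frac{dt}{t^{3/2}}.
\end{equation}
With (H3) this gives $\|f_0\|_{L^1(X\setminus4B)}\le C$, so $f_0$ is bounded in $L^1\cap L^2$.

Put $Z=(I-RR^*)(\chi\nabla\phi)$, which is orthogonal to $\nabla W$. Since $Rf_0=\nabla\phi$ and $R$ is an isometry,
\begin{align}
\|Z\|_2^2&\le\|\chi Rf_0-R(\chi f_0)\|_2^2=\big\langle(\chi^2R-2\chi R\chi+R\chi^2)f_0,\nabla\phi\big\rangle\notag\\
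&=\big\langle[\chi,[\chi,R]]f_0,\nabla\phi\big\rangle\le\frac{C\eta}K.\label{Z}
\end{align}
Choose a real $u\in W$ with $\nabla u=\chi\nabla\phi-Z+Y$ and $\|Y\|_2\le\eta/K$.

\smallskip\noindent\emph{Step 4: $U=e^{iu}$ has few jumps starting from $E_0$.} We prove
\begin{equation}\label{key}
\iint_{E_0\times X}|U(x)-U(y)|^2\,\bar p\le\frac{C\sqrt\eta}K.
\end{equation}
Let $f=\one_{E_0}U$. Since $|U|=1$ and $P_t1=1$,
$$
\iint_{E_0\times X}|U(x)-U(y)|^2p_t=2\,{\rm Re}\,\langle(I-P_t)(U-1),f\rangle.
$$
Integrate against $t^{-3/2}dt$; this is the identity behind the pointwise inequality of \cite{CC}. By \eqref{sub} and $\sqrt L(U-1)=R^*(iU\nabla u)$, the left side of \eqref{key} is at most $C|\langle U\nabla u,Rf\rangle|$.

Since $\chi f=0$, we have $\langle U\chi\nabla\phi,Rf\rangle=\langle U\nabla\phi,[\chi,R]f\rangle$. This term and the term containing $Y$ are at most $C\eta/K$ in modulus. It remains to estimate $\langle UZ,Rf\rangle$. Write
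$$
Rf=\nabla h+\frac1{\sqrt\pi}\int_T^\infty\nabla P_tf\,\frac{dt}{\sqrt t},\qquad h=\frac1{\sqrt\pi}\int_0^TP_tf\,\frac{dt}{\sqrt t}\in W.
$$
For $t\ge1$, (H3) and Lemma \ref{basic} give $\sqrt t\,\|\nabla P_tf\|_2\le\|P_{t/2}f\|_2\le Ct^{-\nu/4}$. So the integral over $(T,\infty)$ has $L^2$ norm at most $CT^{-\nu/4}\le CK^{-1/2}$. By \eqref{Z}, it contributes at most $C\sqrt\eta/K$.

Next, $|h|\le h_0:=\int_0^TP_t\one_{E_0}\,t^{-1/2}dt$. By \eqref{growth}, $P_t\one_{E_0}\le C\min(1,1/t)$ for $t\le T$, so $h_0\le C$. Hence $\bar Uh\in W$, and $Z$ is orthogonal to $\nabla(\bar Uh)=\bar U\nabla h-i\bar Uh\nabla u$. Therefore
\begin{equation}\label{last}
|\langle UZ,\nabla h\rangle|\le\int h_0|Z||\nabla u|\le C\|Z\|_2\big(\|\chi h_0\|_{L^2(AB)}+\|Z\|_2+\|Y\|_2\big).
\end{equation}
As $\chi$ vanishes on $E_0$, the second part of \eqref{chi} gives
$$
\|\chi h_0\|^2_{L^2(AB)}\le C\int_{AB}\chi h_0\le\frac CK\int_0^T\Big(\iint_{AB\times AB}k_t\Big)\frac{dt}{\sqrt t}.
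$$
For $t\le1$ the inner integral is at most $C$. For $1\le t\le T$, H\"older's inequality, \eqref{ker1} with $q=8$, and \eqref{growth} bound it by $C\mu(\sqrt t\,B)^{-3/4}\le Ct^{-3/4}$. Thus $\|\chi h_0\|_{L^2(AB)}^2\le C/K$. Together with \eqref{Z} and \eqref{last}, this proves \eqref{key}.

\smallskip\noindent\emph{Step 5: conclusion.} We have $\nabla(\phi-u)=(1-\chi)\nabla\phi+Z-Y$. So Step 4 applies equally to $1-\chi$, $E_1$ and $U'=e^{i(\phi-u)}$. Since $e^{i\phi}=UU'$,
$$
|e^{i\phi(x)}-e^{i\phi(y)}|\le|U(x)-U(y)|+|U'(x)-U'(y)|.
$$
Combine \eqref{low}, the two versions of \eqref{key}, and the symmetry of $\bar p$. We obtain $c/K\le C\sqrt\eta/K$, so $\eta\ge c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fact}]
Let $b\in L^\infty$. The supremum of $\int ab$ over all atoms $a$ equals $\|b\|_\sharp$. Also $\int b\,\Pi(f,F)=\langle[b,R]f,F\rangle$. By Theorem \ref{main}, the supremum of this over $\|f\|_p\|F\|_{p'}\le1$ is comparable to $\|b\|_\sharp$. All assertions now follow from the bipolar theorem for the pair $(L^1,L^\infty)$.
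\end{proof}

\section{A Wall with a Window: Proof of Theorem \ref{example}}\label{s6}

The Nash inequality holds on each half-plane, and hence on $\Omega$. So (H1)--(H3) hold. The map $z=\sin(\vartheta+i\xi)$ sends the strip $|\vartheta|<\pi/2$ conformally onto $\Omega$, and $\sinh|\xi|\le|z|\le\cosh\xi$. We regard $\xi$ as a function on $\Omega$. It has the sign of ${\rm Im}\,z$, and $|\xi|=\log(1+|z|)+O(1)$. Hence $|\xi|\in\BMO$ but $\xi\notin\BMO$.

Let $\Psi\in C_c^\infty(\mathbb R)$ be linear near $0$. Conformal invariance of the Dirichlet integral gives
\begin{equation}\label{conf}
L\Psi(\xi)=-\Psi''(\xi)|\nabla\xi|^2,\qquad|\nabla\xi|^2=|1-z^2|^{-1}.
\end{equation}
Take $\Psi(\xi)=\xi$ near $0$. Then $\|L(n\Psi(\xi/n))\|_\infty\to0$ as $n\to\infty$, and dominated convergence shows $P_t\xi=\xi$.

\smallskip\noindent\emph{The three spaces.} Given $B=B(z_0,r)$, put $T=\log(3+|z_0|+r)$ and $Y=\big||\xi|-T\big|$. Then $\fint_{\lambda B}Y^2\le C(1+\log\lambda)^2$ for $\lambda\ge1$. For a function $\Psi$ on $\mathbb R$, let $\ell$ be the affine function that agrees with $\Psi$ at $\pm T$.

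If $\Psi$ is $1$-Lipschitz, then $|\Psi(\xi)-\ell(\xi)|\le2Y$. If $\Psi(\xi)=\xi\log(1+|\xi|)$, then
$$
|\Psi(\xi)-\ell(\xi)|=\Big|\xi\log\frac{1+|\xi|}{1+T}\Big|\le Y+Y^2.
$$
Since $P_t\ell(\xi)=\ell(\xi)$, we get $\|\Psi(\xi)\|_{\BMO_L}\le C$ in both cases. By Theorem \ref{char}, $\xi\in\BMO_L^\sharp\setminus\BMO$.

On the disc $B(iy,y/4)$, the kernel $p_{y^2/16}$ dominates the Dirichlet heat kernel of $B(iy,y/2)$, and so is at least $cy^{-2}$. Functions in $\BMO^\sharp_L$ therefore have bounded mean oscillation on these discs. For $\xi\log(1+|\xi|)$ this oscillation tends to infinity with $y$, even after subtracting a multiple of $\xi$. So this function is in $\BMO_L\setminus\BMO_L^\sharp$.

It remains to check the inclusion $\BMO_L^\sharp\subset\BMO_L$. If $\|b\|_\sharp<\infty$, then $\delta_t<\infty$ a.e. Hence $P_tb$ converges absolutely a.e., and $|b-P_tb|\le\delta_t$.

\smallskip\noindent\emph{Failure at $p=2$.} For large $T$ let $b=(T-|\xi|)_+$, so that $\|b\|_\sharp\le C\|b\|_{\BMO}\le C$. Choose $\Psi\in C_c^\infty$ with
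$$
\Psi(\xi)=\xi\ \text{ for }|\xi|\le T+3,\qquad\int|\Psi''|\le C,\qquad\int|\Psi'|^2\le CT.
$$
Put $u=\Psi(\xi)$ and $f=\sqrt Lu=L^{-1/2}Lu$. Then $\|f\|_2=\|\nabla u\|_2\le C\sqrt T$.

By \eqref{conf}, $Lu$ has $L^1$ norm at most $C$ and is supported in $\{|z|\ge\sinh(T+3)\}$. By (H3), the kernel of $L^{-1/2}$ is at most $C/|z-w|$. So $|f|\le Ce^{-T}$ on the support of $b$, and $\|R(bf)\|_2=\|bf\|_2\le Ce^{-T}\|b\|_2\le C$. On the other hand,
$$
\|bRf\|_2^2=\|b\nabla\xi\|_2^2=\pi\int_{-T}^T(T-|\xi|)^2\,d\xi=\frac{2\pi}3T^3.
$$
Thus $\|[b,R]\|_{2\to2}\ge cT$, and the inequality in Theorem \ref{main}(i) fails for $p=2$. By that theorem, $q_+=2$. \qed

\end{document}
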